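\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ACC}{\mathrm{ACC}^{\mathrm{ITRM}}}
\newcommand{\wACC}{\mathrm{ACC}^{\mathrm{wITRM}}}
\newcommand{\DET}{\mathrm{DET}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\rs}{{\upharpoonright}}

\title{Alternation in Koepke's Zoo:\\ Register Machines and Long Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the computational strength of Koepke's $\alpha$-register machines when existential and universal branching is allowed. For $\alpha=\omega$, these machines decide exactly the subsets of $\omega$ in $L_{\gamma_\omega}$, where $\gamma_\omega$ is the supremum of the least $\Sigma_n$-admissible ordinals. For $\alpha=\omega+1$, they decide exactly the sets definable in second-order arithmetic, and the statement that all of their computation games are determined is equivalent to projective determinacy. More generally, if $\alpha>\omega$ is countable and not a power of $\omega$, then, relative to a code for $\alpha$, they accept exactly the sets defined by games of length less than $\alpha\cdot\omega$ with analytical payoff. For the unresetting machines, we obtain an exact description for every countably infinite $\alpha$.
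\end{abstract}

\section{Introduction}

The Infinite Time Register Machines (ITRMs) of Koepke and Miller \cite{KM} run ordinary register programs along the ordinals and take inferior limits at limit times. Koepke \cite{K1} proved that they compute exactly the subsets of $\omega$ in $L_{\omega_\omega^{\mathrm{CK}}}$, and he proposed $\alpha$-ITRMs, whose registers hold ordinals below $\alpha$. Carl \cite{C} showed that, for exponentially closed $\alpha$, the $\alpha$-ITRM-computable subsets of $\alpha$ are those in $L_{\alpha+1}$ if $L_\alpha\models\mathrm{ZF}^-$, and those in $L_{\beta(\alpha)}$ otherwise. Here $\beta(\alpha)$ is the supremum of the halting times, which lies below the next $\Pi_3$-reflecting ordinal; lower bounds are given in \cite{C1}. Even with no bound on the register contents, only constructible sets are computed \cite{ORM}.

There have been several attempts to reach further. Friedman and Welch \cite{FW} strengthen the Infinite Time Turing Machines (ITTMs) of \cite{HL} by a new $\Sigma_n$ limit rule for each $n$. Welch \cite{W} captures $\Sigma^0_3$ games by ITTM-recursion in higher types. The question whether a machine model can leave $L$ motivated \cite{CSW}, where computability is replaced by recognizability. In this paper, we keep Koepke's machines and their limit rule, and only add alternation in the sense of Chandra, Kozen and Stockmeyer \cite{CKS}. This one change suffices for all three purposes, and its effect can be calculated exactly.

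Let us describe the machines. A program uses registers $R_1,\dots,R_n$ that store ordinals below $\alpha$. It can set a register to $0$, increment it, copy it, jump when two registers are equal, and consult an oracle. Finitely many ordinal parameters below $\alpha$ are allowed. A configuration is a tuple $c=(c(0),\dots,c(n))$ consisting of the active line and the register contents. Inequalities, minima and inferior limits of tuples are understood componentwise. At a limit time, the configuration is the inferior limit of the earlier ones. A register that would receive the value $\alpha$ \emph{overflows}. An $\alpha$-ITRM then resets it to $0$, whereas the weak machine, the $\alpha$-wITRM, crashes.

In an \emph{alternating} program, each halting line is either accepting or rejecting, and there are commands `go to line $l$ or to line $l'$', each of which belongs to one of two players $\exists$ and $\forall$. A crash counts as passing to a rejecting configuration. Thus every non-halting configuration has an owner (say $\exists$ for ordinary commands), who chooses among at most two successors. The resulting sequences of configurations are called \emph{runs}. A strategy may depend on the whole run so far.

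\begin{defini}
Let $P$ be an alternating program with fixed parameters, started on an input $(k,z)\in\omega\times2^\omega$, with $k$ in $R_1$ and $z$ in the oracle. We say that $\exists$ \emph{wins} if, for some ordinal $\Lambda$, she has a strategy under which every run accepts in fewer than $\Lambda$ steps. We say that $\forall$ \emph{wins} if, for every $\Lambda$, he has a strategy under which no run does so.

$P$ \emph{accepts} the set of inputs on which $\exists$ wins. It \emph{decides} this set if, on all other inputs, $\forall$ can force the run to halt and reject. The classes of sets accepted by $\alpha$-ITRMs and $\alpha$-wITRMs are denoted by $\ACC_\alpha$ and $\wACC_\alpha$.
\end{defini}

We work in ZFC, and $\alpha$ is always countably infinite. We fix a well-ordering $e$ of $\omega$ of type $\alpha\cdot\omega$ and write $\#\eta$ for the number of rank $\eta$ in $e$. \emph{All machines have access to $e$, and `arithmetical' and `analytical' are meant relative to $e$.} If $\alpha$ is recursive, we take $e$ to be recursive, so that this convention has no effect. A sequence $p\in2^\xi$ with $\xi<\alpha\cdot\omega$ is identified with the real $\{2\cdot\#\eta+p(\eta):\eta<\xi\}$.

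In a game of length $\theta$, the players build a sequence $x\in2^\theta$, where $\exists$ owns the even and $\forall$ the odd positions. In $G_\theta(B)$, player $\exists$ wins if $x\in B$. In the \emph{open} game $O_\theta(B)$, she wins if $x\rs\xi\in B$ for some $\xi<\theta$. Let $\mathcal G_\theta$ be the class of all sets
$$\{(k,z):\exists\text{ has a winning strategy in }G_\theta(B_{k,z})\},$$
where $B$ is analytical and $B_{k,z}$ is its section at $(k,z)$. Define $\mathcal O_\theta$ in the same way from the games $O_\theta$. As usual, $\Game\Gamma$ is the class obtained for $G_\omega$ and $B\in\Gamma$. We write $\BC(\Sigma^0_3)$ for the class of Boolean combinations of $\Sigma^0_3$ sets. Our main result is the following.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item $\wACC_\omega=\Game\Sigma^0_3$ and $\ACC_\omega=\Game\BC(\Sigma^0_3)$.
\item If $\alpha>\omega$ is not a power of $\omega$, then
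$$\wACC_\alpha=\ACC_\alpha=\bigcup_{\theta<\alpha\cdot\omega}\mathcal G_\theta.$$
\item If $\alpha>\omega$ is a power of $\omega$, then $\wACC_\alpha=\mathcal O_\alpha\subseteq\ACC_\alpha\subseteq\mathcal G_\alpha$.
\end{enumerate}
\end{thm}

The resetting machines in (3) are the only case in which we obtain bounds instead of an equality. We will derive the following consequences.

\begin{itemize}
\item Alternating ITRMs decide exactly the subsets of $\omega$ in $L_{\gamma_\omega}$, where $\gamma_\omega=\sup_n\gamma_n$ and $\gamma_n$ is the least $\Sigma_n$-admissible ordinal above $\omega$ (Theorem \ref{level}). So in Koepke's theorem, alternation replaces the $n$th admissible ordinal by the first $\Sigma_n$-admissible ordinal.
\item With the single additional register value $\omega$, they decide exactly the analytical sets (Corollary \ref{analytical}). In particular, they decide $0^\sharp$ without an oracle if it exists.
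\item Every computation game of an ITRM is determined, while the same statement for $(\omega+1)$-ITRMs is equivalent to projective determinacy (Theorem \ref{det}).
\end{itemize}

The proof has two parts. In Section \ref{upper}, we compress runs of arbitrary length into a game of fixed countable length. In Section \ref{lower}, we show that a machine can referee a long game although it cannot store the play.

We are not aware of earlier work on alternating $\alpha$-ITRMs. Games of ordinal length on \emph{finite} graphs with limit transitions were solved by Cristau and Horn \cite{CH}. Large cardinal strength was found by Finkel \cite{F} in games of length $\omega$ whose payoff is given by a nondeterministic counter automaton. Our compression borrows from Walukiewicz's treatment of pushdown games \cite{Wa} the idea of letting the players skip a part of a play by agreeing on its outcome. It also uses the looping criterion of \cite{KM} and the distinction, made in \cite{C}, between inferior limits that are approached from below and those that are not. The passage from Theorem \ref{main}(1) to a level of $L$ rests on the work of Montalb\'an and Shore \cite{MS}.

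\section{Abridging Computations}\label{upper}

In this section, we fix $\alpha$, one of the two machine types, an alternating program $P$ with $n$ registers, and an input. We will replace the computation by a game in which the players may agree to skip a part of the run. Because of the limit rule, it suffices to remember two things about such a part: its minimum and its last configuration.

\begin{defini}
A \emph{trace} is a sequence $(m_s,c_s)_{s\leq t}$ of pairs of configurations with $m_s\leq c_s$, such that $m_0=c_0$ is the initial configuration and, for limit $s$, $m_s=c_s$ is the configuration obtained from
$$v_s:=\liminf_{r<s}m_r$$
by applying the machine's rule for overflows. For $s<s'\leq t$, the \emph{summary} of the interval $(s,s']$ is
$$\mu(s,s'):=\Big(\min_{s<r\leq s'}m_r,\ c_{s'}\Big).$$
\end{defini}

We regard a run $(d_u)_{u\leq T}$ as the trace $(d_u,d_u)_{u\leq T}$. Let $M\subseteq T+1$ be a closed set containing $0$ and $T$, with increasing enumeration $g$. The \emph{abridgement} of the run along $M$ is given by $(m_{s+1},c_{s+1})=\mu(g(s),g(s+1))$, and by $m_s=c_s=d_{g(s)}$ if $s$ is zero or a limit. An inferior limit is the supremum of the minima of the final segments. Hence the abridgement is a trace, and its summary of $(s,s']$ is the run's summary of $(g(s),g(s')]$.

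An \emph{offer} is a pair $(m,d)$ of configurations with $m\leq d$. Fix a list $(o_j:j\in\omega)$, recursive in $e$, in which every offer occurs infinitely often. Put $o_{\lambda+j}=o_j$ for limit ordinals $\lambda$. Then every offer occurs cofinally often below every limit ordinal.

\begin{defini}\label{short}
The \emph{abridged game} produces a trace. In round $s$, player $\exists$ agrees to the offer $o_s$ or declines it. If she agrees, $\forall$ agrees or declines.
\begin{itemize}
\item If both agree, the round is a \emph{jump}, and $(m_{s+1},c_{s+1})=o_s$.
\item Otherwise, the owner of $c_s$ chooses a successor $c_{s+1}$, and $m_{s+1}=c_{s+1}$.
\end{itemize}
Round $s$ is \emph{closed} at time $t>s$ if $\mu(s,t)=o_s$ and one of the following holds:
\begin{enumerate}
\item[(i)] The offer was declined in round $s$.
\item[(ii)] Round $s$ was a jump, $o_s$ has the form $(d,d)$, and $t>s+1$.
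\end{enumerate}
The game is over at the first time $t$ at which $c_t$ is halting or some round is closed. If $c_t$ is halting, $\exists$ wins if and only if it is accepting. Otherwise, consider the least round closed at $t$. In case (i), the player who declined loses. In case (ii), $\exists$ loses.
\end{defini}

\begin{lemma}\label{length}
There is a limit ordinal $\theta<\alpha\cdot\omega$, depending only on $\alpha$ and $n$, such that every play of the abridged game is over at some time $\leq\theta$.

If $\alpha$ is a power of $\omega$, we can take $\theta=\alpha$. If, in addition, $\alpha>\omega$ and the machine is weak, then $\exists$ loses every play that is not over before time $\alpha$.
\end{lemma}
\begin{proof}
Consider a play that is not over at any time $\leq t$. Say that register $i$ \emph{guards} a limit ordinal $\tau\leq t$ up to $t$ if $m_s(i)<v_\tau(i)$ holds for cofinally many $s<\tau$, but for no $s\in[\tau,t]$. In that case, $v_\tau(i)$ is a limit ordinal and $v_\tau(i)\leq m_\tau(i)<\alpha$.

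\medskip
\textbf{Claim}: Every limit ordinal $\tau\leq t$ is guarded up to $t$ by some register.
\medskip

Let $v=v_\tau$, and let $I$ be the set of $i$ such that $m_s(i)<v(i)$ cofinally often below $\tau$. As there are finitely many lines, $0\notin I$. For $i\notin I$, we have $m_s(i)\geq v(i)=c_\tau(i)$ for all sufficiently large $s<\tau$.

Suppose that $I$ is empty. Then $\mu(s,\tau)=(v,v)$ for all sufficiently large $s<\tau$. One such $s$ has $o_s=(v,v)$. Whether or not it was a jump, round $s$ is closed at $\tau$, a contradiction.

Now suppose that $I\neq\emptyset$ and that no $i\in I$ guards $\tau$. Put $m=\min_{\tau\leq r\leq t}m_r$. Then $m(i)<v(i)$ for $i\in I$, and $m(i)\leq v(i)$ for $i\notin I$. So all sufficiently large $s<\tau$ satisfy $m_s\geq m$, with strict inequality in the components from $I$. It follows that $\mu(s,t)=(m,c_t)$ and $m_{s+1}\neq m$ for all sufficiently large $s<\tau$. Pick such an $s$ with $o_s=(m,c_t)$. Round $s$ was not a jump, so it is closed at $t$. This contradiction proves the claim.

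\medskip
If $i$ guards both $\tau$ and $\tau'>\tau$, then $v_\tau(i)\leq m_s(i)<v_{\tau'}(i)$ for some $s\in(\tau,\tau')$. Let $\delta$ be minimal with $\alpha\leq\omega\cdot\delta$. By the claim, the limit ordinals $\leq t$ are covered by $n$ sets of order type $\leq\delta$. Their order type is thus at most the natural sum $\delta'$ of $n$ copies of $\delta$. Hence $t<\theta:=\omega\cdot(\delta'+1)$, and $\theta<\omega\cdot\delta\cdot\omega=\alpha\cdot\omega$.

If $\alpha=\omega$, nothing can be guarded, so every play is over by time $\omega$. Finally, let $\alpha>\omega$ be a power of $\omega$, and consider a play that is not over before time $\alpha$. Since there are finitely many registers, each limit $\tau<\alpha$ is guarded by a single register up to every $t\in[\tau,\alpha)$. The order type of the limit ordinals below $\alpha$ is an infinite power of $\omega$. So some register $i$ guards a set of them of the full order type. The corresponding values $v_\tau(i)$ are cofinal in $\alpha$, and therefore $v_\alpha(i)=\alpha$. A weak machine crashes at this point. If the machine is resetting and the play were not over at time $\alpha$, the same argument with $t=\alpha$ would give $m_\alpha(i)\geq\alpha$ for some $i$, which is impossible.
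\end{proof}

We now compare the two games.

\begin{lemma}\label{longtoshort}
If $\exists$ wins the computation, then she has a winning strategy in the abridged game.
\end{lemma}
\begin{proof}
Let $\sigma$ be her strategy for the computation. She maintains a run $h$ that follows $\sigma$ and of which the current trace is an abridgement. In round $s$, call a proper extension of $h$ \emph{suitable} if it follows $\sigma$ and the added part has the summary $o_s$. She agrees if and only if there is a suitable extension. If the round is a jump, she replaces $h$ by a suitable extension. Otherwise, she extends $h$ by the step taken in that round, using $\sigma$ if the step is hers. At limits, she takes the union and adds the limit configuration.

In a jump with $o_s=(d,d)$, she chooses a \emph{maximal} suitable extension. This exists by Zorn's lemma. Indeed, the runs following $\sigma$ form a set. In the union of a chain of suitable extensions without a largest member, the added part stays $\geq d$ and equals $d$ cofinally often. So the limit configuration is $d$, and adding it gives a suitable upper bound.

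She cannot lose. Any halting configuration reached is accepting. If a round that she declined were closed, the current run would have been a suitable extension in that round. A round closed by (ii) would contradict maximality. As the game comes to an end, she wins.
\end{proof}

\begin{lemma}\label{shorttolong}
A player who has a winning strategy in the abridged game wins the computation. If this player is $\exists$, she can force acceptance at a countable time.
\end{lemma}
\begin{proof}
Let $X$ be the player, $\sigma$ the strategy and $Y$ the opponent. While the run $(d_u)$ is being played, $X$ keeps at each time $T$ a closed set $M_T\subseteq T+1$ of \emph{marked} times, containing $0$ and $T$, and a position $p_T$ of the abridged game. These will satisfy:
\begin{enumerate}
\item[(a)] $p_T$ follows $\sigma$, and its trace is the abridgement of $(d_u)_{u\leq T}$ along $M_T$.
\item[(b)] If $Y$ declined in round $r$ of $p_T$, then the rounds before $r$, followed by a jump, also form a position that follows $\sigma$.
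\item[(c)] If $u\in M_T$ and $u\leq u'\leq T$, then $M_u=M_{u'}\cap(u+1)$, and $p_u$ is an initial part of $p_{u'}$.
\item[(d)] The abridged game is not over at $p_T$, unless $d_T$ is halting.
\end{enumerate}

We first describe how to restore (d). Suppose that a position $q$ and a set of marks satisfy (a)--(c) at time $T$, but not (d). Let $r$ be the least round closed at the end of $q$. Since $\sigma$ is winning, either $Y$ declined in round $r$, or $X=\forall$ and round $r$ is closed by (ii). To \emph{prune at $r$} is to replace $q$ by its rounds before $r$, followed by a jump, and to unmark all times strictly between the start of round $r$ and $T$. The part that is replaced has the summary $o_r$, so (a)--(c) remain true. An earlier round is closed at the new end only if it was closed at the old end, and round $r$ is not closed at time $r+1$. So (d) holds by the minimality of $r$.

We start with the empty position. To pass from $T$ to $T+1$, player $X$ appends to $p_T$ a round which is not a jump and satisfies (b). If $X=\exists$, she lets $\forall$ decline whenever $\sigma$ agrees. If $X=\forall$, he lets $\exists$ decline if $\sigma$ would agree, and otherwise lets her agree, so that $\sigma$ declines. The step of this round is also the next step of the run; it is made by $\sigma$ or by $Y$, according to the owner of $d_T$. Then $X$ marks $T+1$ and prunes if necessary.

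Let $T$ be a limit, and let $M$ be the set of $u<T$ that are marked at all times in $[u,T)$. This set contains $0$ and is closed below $T$.

\medskip
\textbf{Case 1}: $M$ is unbounded in $T$. By (c), the positions $p_u$ with $u\in M$ form a chain. Its union, completed by the limit rule, satisfies (a)--(c) with the marks $M\cup\{T\}$. Now $X$ prunes if necessary. By Lemma \ref{length}, $M$ is countable, so $T$ has countable cofinality.

\medskip
\textbf{Case 2}: $M$ has a largest element $u$. Let $r$ be the index of the round that follows $p_u$. At each time in $(u,T)$, the next mark after $u$ is one that will be removed before $T$. Marks are only removed by pruning, and $u$ is not removed. Hence $X$ prunes at $r$ cofinally often below $T$. After the first of these prunings, round $r$ is a jump, so the later ones are due to (ii). Thus $X=\forall$, $o_r=(d,d)$ for some $d$, and the run satisfies $\mu(u,u')=(d,d)$ for cofinally many $u'<T$. It follows that $\mu(u,T)=(d,d)$. Let $M_T=M\cup\{T\}$, and let $p_T$ be $p_u$ followed by a jump. This is the position produced by those prunings, so (a)--(d) hold.

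\medskip
If the run halts, it does so in favour of $X$, by (a). This proves the lemma for $X=\forall$. For $X=\exists$, Case 2 never occurs, so the run cannot reach time $\omega_1$.
\end{proof}

\begin{corollary}\label{upperbound}
For every $\alpha$, both $\ACC_\alpha$ and $\wACC_\alpha$ are contained in $\bigcup_{\theta<\alpha\cdot\omega}\mathcal G_\theta$. If $\alpha>\omega$ is a power of $\omega$, then $\ACC_\alpha\subseteq\mathcal G_\alpha$ and $\wACC_\alpha\subseteq\mathcal O_\alpha$.
\end{corollary}
\begin{proof}
By Lemmas \ref{longtoshort} and \ref{shorttolong}, an input is accepted if and only if $\exists$ has a winning strategy in the abridged game. Represent each round by four alternating binary moves, ignoring those that are not needed. This does not change limit lengths. The trace is obtained from the moves and the input by an arithmetical recursion along $e$, so the winning condition is analytical, uniformly in the input. Now apply Lemma \ref{length}.
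\end{proof}

\section{Alternating ITRMs and $\Sigma_n$-Admissibility}

For $\alpha=\omega$, the abridged game is an ordinary game of length $\omega$, and we can read off the complexity of its payoff.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The finite part of the trace is recursive in the moves and the input. For $J\subseteq\{1,\dots,n\}$, let $E_J$ be the statement that $v_\omega(i)=\omega$ holds precisely for $i\in J$. This is a Boolean combination of $\Pi^0_3$ statements. Let $W_J$ be the statement that there is a configuration $d$ such that
\begin{itemize}
\item $d(i)=0$ for $i\in J$, and $d(i)=v_\omega(i)$ for $i\notin J$;
\item either $d$ is accepting, or $d$ is not halting and there is $r$ such that $\forall$ declined in round $r$ and, taking $c_\omega=d$, round $r$ is the least round closed at $\omega$.
\end{itemize}
For fixed $d$ and $r$, these conditions are uniformly $\Delta^0_3$. So $W_J$ is $\Sigma^0_3$. On a resetting machine, $\exists$ wins a play if and only if she wins at a finite time, or the play is not over at a finite time and $\bigvee_J(E_J\wedge W_J)$ holds. On a weak machine, the disjunction is replaced by $W_\emptyset$. Together with Lemmas \ref{longtoshort} and \ref{shorttolong}, this gives the two upper bounds.

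Conversely, let $B$ be a Boolean combination of $\Sigma^0_3$ sets $B_1,\dots,B_j$. There are recursive relations $Q_i$ such that $(k,z,x)\in B_i$ if and only if, for some $a$, there are infinitely many $s$ with $Q_i(a,k,z\rs s,x\rs s)$. Let $f_i(s)$ be the least $a\leq s$ for which this relation holds at $s$, and $f_i(s)=s$ if there is none. Then $(k,z,x)\in B_i$ if and only if $\liminf_s f_i(s)<\omega$.

Our program stores $x\rs s$ as a natural number. In each cycle, it lets the appropriate player choose the next bit and copies $f_i(s)+1$ to a register $S_i$, for $1\leq i\leq j$. It also clears its scratch registers and moves the code of $x\rs s$ back and forth between two registers, so that only the $S_i$ can overflow. A flag that is briefly set to $0$ in each cycle detects time $\omega$. At that time, a resetting machine has $S_i=0$ if and only if $(k,z,x)\notin B_i$, and so it can evaluate $B$. For a weak machine and $B=B_1$, it suffices to accept at time $\omega$, since the machine crashes precisely when $(k,z,x)\notin B$. In both cases, the computation game is $G_\omega(B_{k,z})$.
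\end{proof}

Recall that $\gamma_n$ is the least $\gamma>\omega$ such that $L_\gamma$ satisfies KP together with $\Sigma_{n-1}$-separation and $\Sigma_n$-collection. We use two results of Montalb\'an and Shore. The first is Theorem 1.1 of \cite{MS}, and the second is the main lemma in the proof of Theorem 1.2 there.

\begin{lemma}[Montalb\'an and Shore \cite{MS}]\label{ms}
\leavevmode
\begin{enumerate}
\item For each $j\geq1$, $\Pi^1_{j+2}\text{-}\mathrm{CA}_0$ proves the determinacy of all games of length $\omega$ with payoff on the $j$th level of the difference hierarchy over $\Pi^0_3$.
\item For each $n\geq2$, there is a game of length $\omega$ with payoff in $\BC(\Sigma^0_3)$, in which each player writes the characteristic function of a set of $\in$-sentences, with the following properties. If the first player writes the theory of $L_{\gamma_n}$, she wins. If she does not and the second player does, then he wins.
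\end{enumerate}
\end{lemma}

\begin{thm}\label{level}
For $A\subseteq\omega$, the following are equivalent: $A$ is accepted by an alternating ITRM; $A$ is decided by an alternating ITRM; $A\in L_{\gamma_\omega}$.
\end{thm}
\begin{proof}
Suppose that $A$ is accepted. By Theorem \ref{main}(1), there is $B\in\BC(\Sigma^0_3)$ such that $k\in A$ if and only if $\exists$ has a winning strategy in $G_\omega(B_k)$. The set $B$ lies on some finite level $j$ of the difference hierarchy. For large $n$, the reals of $L_{\gamma_n}$ satisfy $\Pi^1_{j+2}\text{-}\mathrm{CA}_0$, so all of these games are determined in $L_{\gamma_n}$. Moreover, $\gamma_n$ is a limit of admissible ordinals, so that the $\Pi^1_1$ property of being a winning strategy is absolute for $L_{\gamma_n}$. Hence $A$ is definable over $L_{\gamma_n}$, and $A\in L_{\gamma_\omega}$.

Now let $A\in L_{\gamma_n}$ with $n\geq2$. By condensation and the minimality of $\gamma_n$, every element of $L_{\gamma_n}$ is definable there without parameters. So there is a recursive sequence of sentences $\phi_k$ such that $k\in A$ if and only if $L_{\gamma_n}\models\phi_k$. Add to the game from Lemma \ref{ms}(2) the rule that the first player loses unless her set contains $\phi_k$. Writing the theory of $L_{\gamma_n}$ is now a winning strategy for her if $k\in A$, and for her opponent if $k\notin A$. The program for these games constructed above always halts, and therefore decides $A$.
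\end{proof}

\section{Simulating Long Games}\label{lower}

From now on, $\alpha>\omega$. We want to referee a game whose positions are infinite, and which therefore do not fit into the registers. The machine will simply ask for each move whenever it needs it. It cannot notice that a player has changed an answer, but the other player can, and is allowed to object. A single objection proves nothing. We will see that, after transfinitely many objections, two registers suffice to identify a player who is at fault.

\subsection{The program}

We begin with a remark on programming. As in \cite{ORM}, loops are laid out so that the head of a loop precedes its body. At a limit of iterations, the machine is then at the head of the loop, and a flag that is briefly set to $0$ in each iteration tells it that a limit has been reached. A player can choose an ordinal below a given bound by counting upwards and deciding when to stop; reaching the bound loses.

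\begin{lemma}\label{names}
Allowing the test `$\#\eta=j$' in programs does not increase their power: it can be eliminated without changing who wins.
\end{lemma}
\begin{proof}
Consider the following game on pairs $(\eta,j)$. Player $\forall$ chooses either some $\eta'<\eta$ or some $j'<_e j$. Player $\exists$ chooses an object of the other kind, and they continue with $(\eta',j')$. A player who fails to choose loses. This game ends after finitely many rounds and can be played on the machine without overflows. By induction on $\eta$, it is won by $\exists$ if $\#\eta=j$, and by $\forall$ otherwise.

To carry out a test, $\exists$ asserts its result. Then $\forall$ either lets the program continue with this result, or ends the run by starting the game above, with the roles exchanged if she asserted `false'. A false assertion, or a challenge of a true one, can be punished by the opponent. So winning strategies translate in both directions.
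\end{proof}

We may thus pass between ordinals and their names by searching. In particular, we can compare ordinals, determine their parity and recognize limits.

Assume for the moment that $\alpha$ is a limit ordinal or the successor of a limit ordinal. Let $B$ be arithmetical, with no section containing the empty sequence. We suppress the input $(k,z)$ and describe a program $P_B$ for the game $O_\alpha(B)$. It has two special registers $S_0,S_1$ and works in \emph{passes}.

In a \emph{query at $\eta$}, the owner of the position $\eta$ answers with a bit $b$. The other player either lets the answer stand or raises the \emph{objection} $(\eta,b)$. In the latter case, the machine copies $\eta+1$ to $S_b$ and $\eta+2$ to $S_{1-b}$, clears its scratch registers, and starts a new pass. No other commands change $S_0$ and $S_1$. A pass consists of three steps.

\begin{enumerate}
\item Player $\exists$ names a length $\xi$ with $0<\xi<\alpha$ by counting upwards from $1$. If $\alpha$ is a limit and her counter overflows, she loses. If $\alpha=\theta+1$, the counter stops at $\theta$.
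\item All $\eta<\xi$ are queried in increasing order, and the answers are discarded.
\item The machine evaluates `$p\in B$' for a hypothetical $p\in2^\xi$, making a new query at $\eta$ each time it needs $p(\eta)$. It accepts or rejects according to the result.
\end{enumerate}

Step 3 uses nested searches through $\omega$ for the number quantifiers, and searches through $\xi$ to decode names. However the queries are answered, it takes countable time and causes no overflow.

It remains to say what happens at a time below which the objections are cofinal. Let $\rho$ be the inferior limit of their positions. There are two possibilities.

\begin{itemize}
\item \emph{Deadlock at $\rho$}: Eventually, all positions are $\geq\rho$. Then $\rho$ occurs cofinally often. If both $(\rho,0)$ and $(\rho,1)$ occur cofinally often, the owner of $\rho$ loses. Otherwise, the other player loses.
\item \emph{Proper limit}: Positions below $\rho$ occur cofinally often. Then $\rho$ is a limit ordinal. If $\rho<\alpha$, a new pass starts. If $\rho=\alpha$, the machine rejects.
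\end{itemize}

The machine can apply these rules. In a deadlock, $\min(S_0,S_1)$ is the successor ordinal $\rho+1$, and $S_b=\rho+1$ if and only if $(\rho,b)$ occurs cofinally often. At a proper limit, both registers have the inferior limit $\rho$. The case $\rho=\alpha$ shows as a crash or as $S_0=0$. The scratch registers have been cleared cofinally often and do not overflow.

Every run of $P_B$ halts at a countable time. Otherwise, there would be uncountably many objections before time $\omega_1$. Let $\eta$ be the least position that occurs in uncountably many of them. After some countable time, no smaller position occurs, and the next $\omega$ objections at $\eta$ lead to a deadlock.

\subsection{Correctness}

\begin{lemma}\label{honest}
A player who has a winning strategy in $O_\alpha(B)$ wins the computation of $P_B$.
\end{lemma}
\begin{proof}
Let $X$ be the player, $\sigma$ the strategy and $Y$ the opponent. Player $X$ keeps in mind a play $x\in2^\alpha$ that follows $\sigma$, answers queries according to $x$, and objects exactly when an answer of $Y$ differs from $x$. After raising the objection $(\eta,b)$, $X$ replaces $x$ by a play that follows $\sigma$ and extends $(x\rs\eta)^\frown b$. At a proper limit $\rho$, each $x\rs\eta$ with $\eta<\rho$ has stabilized, and $X$ chooses a play that follows $\sigma$ and extends the union of these sequences. If $X=\exists$, she always names the least $\xi$ with $x\rs\xi\in B$.

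The stabilization is a consequence of the following fact, which is proved by induction along the run.
\begin{quote}
$(*)$ On a time interval in which all objections have positions $\geq\eta$, the sequence $x\rs\eta$ is constant, and $x(\eta)$ changes exactly when $X$ objects at $\eta$.
\end{quote}
For the limit step, note that a proper limit $\rho$ inside such an interval is greater than $\eta$, so that $x\rs(\eta+1)$ is preserved there.

We check the three ways in which the run can end. If a pass is completed, all answers in it agree with $x$. So it evaluates `$x\rs\xi\in B$' correctly, and $X$ wins.

Suppose that there is a deadlock at $\eta$. If $X$ owns $\eta$, then $x(\eta)$ is eventually constant by $(*)$. So only one of $(\eta,0)$ and $(\eta,1)$ occurs cofinally often, and $Y$ loses. If $Y$ owns $\eta$, then by $(*)$ the objections at $\eta$ eventually alternate between the two bits. Again $Y$ loses.

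Finally, a proper limit $\rho=\alpha$ is a win for $\forall$, and we must exclude it when $X=\exists$. In this situation, the plays $x$ converge to a play that follows $\sigma$. That play has an initial segment in $B$, say of length $\xi<\alpha$. Eventually, $\exists$ only names lengths $\leq\xi$, and all objections have positions below $\xi$. This contradicts $\rho=\alpha$.
\end{proof}

Since long games need not be determined, the converse requires its own proof.

\begin{lemma}\label{extract}
A player who wins the computation of $P_B$ has a winning strategy in $O_\alpha(B)$.
\end{lemma}
\begin{proof}
Let $X$ be the player and $Y$ the opponent. As all runs are countable, $X$ has a single winning strategy, and all runs below are understood to follow it. A \emph{stage} is a run that ends at the beginning of a pass. A player \emph{violates} $p\in2^\xi$ by giving an answer at some $\eta<\xi$ that differs from $p(\eta)$, or by objecting at some $\eta<\xi$. A continuation of a run \emph{respects} $p$ if nobody violates $p$ in the added part. A stage \emph{secures} $p$ if it has no continuation in which $X$ is the first to violate $p$. If $h$ secures $p$, then so does every stage that continues $h$ and respects $p$.

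Suppose that $h$ secures $p\in2^\xi$. If a length $\xi'\leq\xi$ is named in the next pass, then $Y$ can have the pass completed without violations, and it will evaluate `$p\rs\xi'\in B$'. This has two consequences.
\begin{enumerate}
\item[(A)] If $X=\forall$, no initial segment of $p$, including $p$, belongs to $B$.
\item[(B)] If $X=\exists$ and no such initial segment belongs to $B$, she names a length greater than $\xi$ in the next pass.
\end{enumerate}

We describe a strategy for $X$ in $O_\alpha(B)$. With each position $p$ reached, it associates a stage $h_p$ that secures $p$. For $q\subseteq p$, the stage $h_p$ will be a continuation of $h_q$ that respects $q$. The initial stage secures the empty sequence. We stop the construction as soon as $B$ is met. Let $p\in2^\xi$ and $h_p$ be given, where $\xi+1<\alpha$.

\medskip
\textbf{Case 1}: $Y$ owns $\xi$ and plays $b$. If the current stage does not secure $p^\frown b$, take a continuation that ends with the first violation of $p^\frown b$, committed by $X$. As $p$ is secured, this violation is the objection $(\xi,b)$. It leads to a new stage that secures $p$, and we repeat. If this happened infinitely often, the union of these runs would end in a deadlock at $\xi$ in which only $(\xi,b)$ occurs cofinally often, and $X$ would lose. So after finitely many steps, we reach a stage that secures $p^\frown b$.

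\medskip
\textbf{Case 2}: $X$ owns $\xi$. We first produce an objection at $\xi$. In the next pass, a length greater than $\xi$ is named, by (B) if $X=\exists$ and by our choice if $Y=\exists$. Let $Y$ respect $p$ until step 2 reaches $\xi$, and then object. The new stage secures $p$.

Now we try $b=0,1,0,1,\dots$ in turn. If the current stage does not secure $p^\frown b$, it has a continuation that respects $p$ and ends with $X$ giving the answer $1-b$ at $\xi$. Let $Y$ object, and go on to the next value of $b$. If this happened infinitely often, there would be a deadlock at $\xi$ with both bits, and $X$ would lose. So we reach a stage that secures $p^\frown b$ for some $b$, and $X$ plays this $b$.

\medskip
Let $p$ have limit length $\xi$, and consider the union of the stages $h_{p\rs\eta}$ for $\eta<\xi$. After $h_{p\rs\eta}$, there are no objections below $\eta$. By Case 2, there is one at $\eta$ whenever $X$ owns $\eta$. Thus the union ends in a proper limit with $\rho=\xi$. If $\xi<\alpha$, a new pass starts. The resulting stage secures every $p\rs\eta$, and hence $p$.

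If $X=\forall$, this strategy is winning by (A). Suppose that $X=\exists$ and that some play never meets $B$. If $\alpha$ is a limit, we obtain a run with the proper limit $\rho=\alpha$, which rejects. If $\alpha=\theta+1$, then (B) for $\xi=\theta$ requires her to name a length $\geq\alpha$. Both are impossible.
\end{proof}

\subsection{The classification}

It remains to remove the restrictions on $B$ and on the length.

\begin{prop}\label{lowerbound}
Let $B$ be analytical. In each of the following cases, there is a program such that, on both machine types and on every input $(k,z)$, a player wins the computation if and only if this player has a winning strategy in the given game.
\begin{enumerate}
\item $\alpha>\omega$ is not a power of $\omega$, and the game is $G_\theta(B_{k,z})$ with $\theta<\alpha\cdot\omega$.
\item $\alpha>\omega$ is a power of $\omega$, and the game is $O_\alpha(B_{k,z})$.
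\end{enumerate}
\end{prop}
\begin{proof}
Write $B$ with $j$ real quantifiers in front of an arithmetical formula. Membership in $B$ can then be settled in $\omega\cdot j$ moves, in which $\exists$ supplies the existentially and $\forall$ the universally quantified reals, and the other moves are ignored. The player who is right about membership has a winning strategy in this game.

(1) Let $\lambda$ be the largest power of $\omega$ below $\alpha$, so that $\alpha\cdot\omega=\lambda\cdot\omega$. By appending the moves just described and further idle moves, we may assume that $B$ is arithmetical and $\theta=\lambda\cdot l$ with $0<l\in\omega$. Then $G_\theta(B)$ amounts to $O_{\theta+1}(B\cap2^\theta)$. Lemmas \ref{honest} and \ref{extract} provide a program for a $(\theta+1)$-machine, and it has no overflows.

As in \cite{C}, we replace each of its registers by $l$ registers with values $\leq\lambda$. The ordinal $\lambda\cdot i+\rho$ with $\rho<\lambda$ is represented by $(\lambda,\dots,\lambda,\rho,0,\dots,0)$ with $i$ entries $\lambda$, and $\theta$ by $(\lambda,\dots,\lambda)$. Each component is a monotone continuous function of the represented value, so the representation commutes with inferior limits. Each program line is replaced by a block of lines that overwrites components only with their new values. As $\lambda<\alpha$, the new program runs on $\alpha$-machines of both types without overflows.

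(2) Insert before each move an opportunity for $\exists$ to stop the game. If she stops at a position $p$, the players settle `$p\in B$' in $\omega\cdot j$ further moves. If she never stops, she loses. Since $\alpha\geq\omega^2$ is a power of $\omega$, this is an open game of length $\alpha$ with an arithmetical winning condition. Each player has a winning strategy in it if and only if the same holds in the original game. Now apply Lemmas \ref{honest} and \ref{extract}.
\end{proof}

Parts (2) and (3) of Theorem \ref{main} follow from Corollary \ref{upperbound} and Proposition \ref{lowerbound}. This completes the proof of that theorem.

\section{Special Cases and Determinacy}

\begin{corollary}\label{analytical}
Let $\omega<\alpha<\omega^2$. For $A\subseteq\omega\times2^\omega$, the following are equivalent: $A$ is accepted by an alternating $\alpha$-(w)ITRM; $A$ is decided by one; $A$ is definable in second-order arithmetic without parameters.
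\end{corollary}
\begin{proof}
Here $e$ is recursive. An analytical set is defined by games of some length $\omega\cdot j$ in which the players supply the quantified reals. These games are determined, so the program from Proposition \ref{lowerbound}, all of whose runs halt, decides the set.

By Theorem \ref{main}, it remains to see that all sets in $\mathcal G_{\omega\cdot j}$ are analytical. By the axiom of choice, $\exists$ has a winning strategy in a game of length $\omega\cdot(j+1)$ if and only if she has a strategy for the first $\omega$ moves that always leads to a position from which she has a winning strategy. A strategy for $\omega$ moves is a real, so the claim follows by induction on $j$.
\end{proof}

\begin{remark}
Thus the reals decided by alternating $(\omega+1)$-ITRMs need not be constructible. If there are infinitely many Woodin cardinals, then by \cite{S} they are exactly the reals that belong to some $M_n$, $n\in\omega$, where $M_n$ is the canonical inner model with $n$ Woodin cardinals.
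\end{remark}

Let $\DET_\alpha$ be the statement that, for every alternating $\alpha$-ITRM-program, all parameters and every input $(k,z)$, one of the two players wins.

\begin{thm}\label{det}
\leavevmode
\begin{enumerate}
\item $\DET_\omega$ holds.
\item If $\alpha>\omega$ is not a power of $\omega$, then $\DET_\alpha$ holds if and only if all games of length less than $\alpha\cdot\omega$ with projective payoff are determined.
\item $\DET_{\omega+1}$ is equivalent to projective determinacy.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{shorttolong}, a computation has a winner whenever its abridged game is determined. For $\alpha=\omega$, that game is Borel, and hence determined by Martin's theorem \cite{M}. This proves (1). The same lemma and the proof of Corollary \ref{upperbound} give the implication from right to left in (2). The other implication follows from Proposition \ref{lowerbound}, since every projective set is a section of an analytical set.

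For (3), we must see that projective determinacy extends to the lengths $\omega\cdot j$. By the proof of Corollary \ref{analytical}, the positions of length $\omega$ from which $\exists$ has a winning strategy form a projective set. By induction on $j$, player $\forall$ has a winning strategy from all other such positions. It now suffices to apply projective determinacy to the first $\omega$ moves.
\end{proof}

\begin{remark}
In particular, $\DET_{\omega+1}$ fails in $L$. Aguilera and M\"uller \cite{AM} showed that the determinacy of projective games of length $\omega^2$ yields, for each $n\in\omega$, a model of set theory with $\omega+n$ Woodin cardinals. So $\DET_{\omega^2+1}$ yields such models as well. In the other direction, Neeman \cite{N} showed that all projective games of fixed countable length are determined if there is a proper class of Woodin cardinals. By Lemma \ref{shorttolong}, $\DET_\alpha$ then holds for all countable $\alpha$.
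\end{remark}

In the constructible universe, the hierarchy stops just above $\omega^2$. There we also obtain the exact strength of the resetting machines for the exponentially closed countable ordinals above $\omega$. The proof uses a familiar condensation argument for the club filter in $L$, cf.\ \cite{FFKM}.

\begin{corollary}\label{inL}
Assume $V=L$, and let $\omega^2<\alpha<\omega_1$. Then $\ACC_\alpha$ and $\wACC_\alpha$ both consist of the sets that are $\Sigma^2_1$ in $e$.
\end{corollary}
\begin{proof}
A strategy for a game of countable length is coded by a set of reals, so all sets in $\mathcal G_\theta$ are $\Sigma^2_1$ in $e$. By Theorem \ref{main}, it suffices to show that every set $A$ that is $\Sigma^2_1$ in $e$ lies in $\mathcal G_{\omega^2}$. There is a formula $\psi$ such that $(k,z)\in A$ is equivalent to the statement
$$\Phi:\quad\exists Z\subseteq L_{\omega_1}\ \ (L_{\omega_1},\in,Z)\models\psi(k,z,e).$$
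Let $S$ be the set of $\delta<\omega_1$ such that some countable $L_\beta$ containing $z$ and $e$ satisfies $\mathrm{ZF}^-$, `$\delta=\omega_1$' and $\Phi$. If $\Phi$ holds, it holds in $L_{\omega_2}$, and $S$ contains a club by condensation.

Suppose that $\Phi$ fails, and let $D\subseteq\omega_1$ be a club. Let $N\prec L_{\omega_2}$ consist of the elements definable from $D$, $z$ and $e$. Let $L_\gamma$ be its collapse, and put $\delta=N\cap\omega_1\in D$. As $\delta$ is countable in $L_{\gamma+\omega}$, any witness $\beta$ for $\delta\in S$ would satisfy $\beta\leq\gamma$. Then $\Phi$ would hold in $L_\gamma$, contradicting elementarity. Hence $D\not\subseteq S$.

Now let the players take turns playing $\omega$ many reals that code a strictly increasing sequence of countable ordinals. The first to break this rule loses, and otherwise $\exists$ wins if the supremum lies in $S$. This is a game of length $\omega^2$ whose payoff is analytical, uniformly in $(k,z)$. If $S$ contains a club, $\exists$ wins by playing in the club. Conversely, suppose that she has a winning strategy. For each countable elementary submodel $N$ of a large $H_\chi$ that contains it, $\forall$ can make the supremum equal to $N\cap\omega_1$ by playing reals in $N$. So $S$ contains a club. Thus she has a winning strategy if and only if $(k,z)\in A$.
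\end{proof}

\section{Conclusion and Further Work}

For alternating register machines, the bound on the register contents corresponds to the length of a game. This determines the strength of the weak machines for all countably infinite $\alpha$, and that of the resetting machines unless $\alpha>\omega$ is a power of $\omega$. In the remaining case, Theorem \ref{main} places them between the open and the analytical games of length $\alpha$. These bounds meet in $L$ when $\alpha>\omega^2$, but we have no exact description in general.

\begin{question}
Let $\alpha>\omega$ be a countable power of $\omega$. Is there a natural class of payoff sets whose games of length $\alpha$ define exactly the sets in $\ACC_\alpha$?
\end{question}

The countability of $\alpha$ is essential for the abridged game, in which every offer must occur cofinally often below every limit ordinal.

\begin{question}
What do alternating $\alpha$-ITRMs accept for uncountable $\alpha$, and in particular for regular cardinals?
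\end{question}

\end{document}
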